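\documentclass[amsmath,amssymb,aps,pre,onecolumn]{revtex4}
\usepackage{bm,hyperref}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Dynamic message passing with arbitrary real couplings in deterministic time nearly linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamic cavity equations of a threshold network contain, for a node of in-degree $k$, an average over $2^k$ input configurations. Dynamic programming evaluates it in $O(k^2)$ operations when the couplings take a few equidistant values. For general couplings, the best available method is randomised and needs about $k+1/\eps$ operations to reach accuracy $\eps$. We give a deterministic algorithm for arbitrary real couplings whose cost, up to logarithmic factors, is $k+\min\{\beta J,\eps^{-1-\alpha}\}$. Here $\beta$ is the inverse temperature, $J$ is the largest coupling strength, and $\alpha>0$ is any fixed number. At fixed temperature the cost is thus nearly linear in the degree and only polynomial in the number of correct digits. As the temperature tends to zero, it remains nearly linear in the degree. We extend the method to all cavity messages of a node and to exponentially small activation probabilities. As a consequence, the solutions of a knapsack problem with $k$ items can be counted deterministically to relative error $\eps$ in time $(k/\eps)^{1+\alpha}$, times a polynomial in the bit length of the weights. The previous deterministic bound was $k^{2.4}/\eps^{1.4}$.
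\end{abstract}

\maketitle

\section{Introduction}

Binary units that respond to a noisy weighted sum of their inputs are a standard description of gene regulation, neural activity and disordered magnets \cite{Kauffman,Hopfield,Derrida}. When the interactions are asymmetric there is in general no detailed balance, and even stationary properties have to be derived from the dynamics. On sparse networks with few short loops this can be done, node by node, with the dynamic cavity method \cite{Neri,Mimura}. Its equations are Markovian if links are not reciprocated. Each of them, however, contains a sum over the $2^k$ states of the $k$ predecessors of a node, and direct summation is out of reach at the hubs of a network with a fat-tailed degree distribution.

Torrisi, Annibale and K\"uhn \cite{TAK} reduced this cost to $O(k^2)$ by dynamic programming, for couplings drawn from a fixed set of equidistant values. They later extended the method to multi-node interactions and bidirectional links \cite{TKA}. Recursions over partial sums also serve to treat large degrees in matrix-product belief propagation \cite{Crotti,Florio}, and for equidistant couplings a tree of fast Fourier transforms lowers the cost to $O(k\ln^2k)$ \cite{Tarlow}. The saving in the exact recursions comes from the fact that many configurations produce the same local field. Generic real couplings, such as Gaussian couplings or couplings inferred from data, produce $2^k$ different fields. One can round them, but to guarantee an error $\eps$ in this way requires of order $k\beta J/\eps$ coupling values, where $\beta$ is the inverse temperature and $J$ the largest coupling strength. Sampling the inputs costs of order $k/\eps^2$.

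Much of the recent progress has come from computer science, where the noiseless average with unbiased inputs is known as counting knapsack solutions \cite{Dyer,FengJin,JPSrand}. The work closest to ours is that of Chen, Ma, Mao and Zhang \cite{CMMZ}. They split the threshold function into smooth windows on dyadic scales, make the windows periodic with a \emph{random} period, and evaluate the characteristic function of the field at all the resulting frequencies through an expansion of an entire function. This gives an absolute error $\eps$ in time nearly $k+1/\eps$, and it is one ingredient of their randomised algorithm that counts to relative error $\eps$ in time $O(k+\eps^{-1-\alpha})$, for any fixed $\alpha>0$. They also give a deterministic high-precision algorithm for weights that fall into a fixed number of classes, at a cost linear in the range of the coefficients within the classes. For general weights, the fastest deterministic counting algorithm is due to Jin, Park and Saha \cite{JPSdet} and takes about $k^{2.4}/\eps^{1.4}$ operations. Whether a deterministic algorithm can be quadratic or subquadratic in $k$ is left open in Refs.~\cite{JPSdet,JPSrand}. Two obstacles therefore remain for unstructured couplings. Every additional digit of accuracy eventually multiplies the cost of these methods by at least ten, and those that are nearly linear in the degree are correct only with some probability.

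The aim of this paper is to remove the first obstacle at fixed temperature and the second at all temperatures. We construct a deterministic algorithm whose cost, up to logarithmic factors, is $k+\min\{\beta J,\eps^{-1-\alpha}\}$. It uses windows and an entire-function expansion as in Ref.~\cite{CMMZ}, together with two further steps. In the first we show that only about $1+\beta J$ frequencies contribute, whatever the degree, and we locate them by bisection. Fourier sparsity of this kind was established for sums of integer random variables by Diakonikolas, Kane and Stewart \cite{DKS}; our search needs no lattice. In the second we replace the random period by one that is built a prime factor at a time. This adapts deterministic hashing for the 3SUM problem \cite{ChanLew,FKP} to a distribution on $2^k$ real points that is never listed. To our knowledge, neither of the two resulting bounds was previously available for general couplings. The second answers the question of Refs.~\cite{JPSdet,JPSrand} for weights of $k^{o(1)}$ bits, with an almost linear dependence on $k$.

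Section~\ref{sec:model} defines the model and states the result precisely. The algorithm and its error bounds are derived in Sec.~\ref{sec:method}. Section~\ref{sec:app} applies it to whole networks, to cavity messages, to rare events and to counting, and Sec.~\ref{sec:concl} discusses its limits. An appendix collects the details of the numerical analysis.

\section{The Model}
\label{sec:model}

We use the model of Ref.~\cite{TAK} without any restriction on the couplings. Each node $i=1,\dots,N$ of a directed graph has a state $n_i\in\{0,1\}$, and the states are updated in parallel according to
\begin{equation}
n_i(t+1)=\Theta\Big[\sum_jJ_{ij}n_j(t)-\vartheta_i-z_i(t)\Big].
\end{equation}
The couplings $J_{ij}$ and thresholds $\vartheta_i$ are real numbers. The noise variables are independent and thermal, so that $\Prob[z\le x]=\phi(\beta x)$ with $\phi(y)=1/(1+e^{-y})$ and $0<\beta<\infty$. Zero temperature and other noise distributions are treated in Sec.~\ref{sec:zero}.

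For fully asymmetric networks, the cavity equations \cite{Neri,Mimura} treat the predecessors of a node as independent. Fix a node $i$ and a time $t$, number the predecessors $1,\dots,k$, and drop the labels $i$ and $t$. If predecessor $j$ is active with probability $P_j$, the node is active at the next step with probability
\begin{equation}
P=\av{\phi(\beta X)},\qquad X=\sum_{j=1}^kJ_jn_j-\vartheta ,
\label{eq:cavity}
\end{equation}
where $\av{\cdot}$ is the average over independent $n_j$ with $\av{n_j}=P_j$. Our problem is to evaluate Eq.~\eqref{eq:cavity}. Its accuracy as a description of a graph with loops is a separate question.

For an error tolerance $0<\eps\le1/2$, define
\begin{equation}
J=\max_j|J_j|,\qquad H=|\vartheta|+\sum_j|J_j|,\qquad L=\ln\frac{k(2+\beta H)}{\eps}.
\end{equation}
We write $\tO(x)$ for $O(xL^{c})$ with a constant $c$. We count arithmetic operations and evaluations of elementary functions. Appendix~\ref{app:prec} shows that numbers with $L^{O(1)}$ bits suffice, so the same bounds hold for bit operations.

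Our main result is the following. \emph{For every fixed $0<\alpha\le1$ there is a deterministic algorithm which, for all real couplings and thresholds, all $P_j\in[0,1]$ and all $\beta>0$, computes $P$ with an error of at most $\eps$ in}
\begin{equation}
\tO\big(k+\min\{\beta J,\ \eps^{-1-\alpha}\}\big)
\label{eq:main}
\end{equation}
\emph{operations.} In the bound $\tO(k+\beta J)$ all constants are absolute. In the bound $\tO(k+\eps^{-1-\alpha})$ they depend only on $\alpha$, and the power of $L$ is $O(1/\alpha)$.

\section{Deterministic Fourier summation}
\label{sec:method}

Subsections \ref{sec:windows} and \ref{sec:char} set up, for thermal noise, the representation by periodic windows that is used in Ref.~\cite{CMMZ}. Subsections \ref{sec:sparse} and \ref{sec:hash} then prove the two bounds in Eq.~\eqref{eq:main}.

\subsection{Reduction to windows}
\label{sec:windows}

Let $\beta_s=2^{-s}\beta$ and $g(y)=\phi(2y)-\phi(y)$. Doubling the temperature $S$ times gives the identity
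\begin{equation}
\phi(\beta X)=\phi(\beta_SX)+\sum_{s=1}^Sg(\beta_sX).
\label{eq:ladder}
\end{equation}
We take $S=\lceil\log_2[(2+\beta H)/\eps]\rceil=O(L)$. Since $|X|\le H$ and $\phi'\le1/4$, the first term differs from $1/2$ by at most $\eps/4$.

With the convention $\hat f(\omega)=\int f(y)e^{-\ii\omega y}dy$, we call a continuous function $f$ a \emph{window} if $\hat f$ is known in closed form and
\begin{equation}
|f(y)|\le\kappa(y)\equiv\frac1{\cosh(y/2)},\qquad|\hat f(\omega)|\le4\pi e^{-|\omega|}.
\label{eq:window}
\end{equation}
Both $g$ and $\kappa$ are windows. Indeed $|g(y)|\le e^{-|y|}$, and
\begin{equation}
\hat g(\omega)=-\frac{\ii\pi}{2}\,\frac{\tanh(\pi\omega/4)}{\cosh(\pi\omega/2)},\qquad\hat\kappa(\omega)=\frac{2\pi}{\cosh\pi\omega},
\label{eq:ghat}
\end{equation}
where the first formula follows from the transform $\pi\omega/\sinh\pi\omega$ of $\phi'$. Since $\kappa$ is unimodal, with maximum $1$ and integral $2\pi$, we also have
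\begin{equation}
\sum_{\nu\in\mathbb Z}\kappa(y-\nu)\le1+2\pi<8\qquad\text{for all }y.
\label{eq:eight}
\end{equation}

It is now enough to compute $\av{f(Y)}$ with an error $O(\delta)$, for a window $f$ and $Y=bX$ with $0<b\le\beta$. Here $\delta$ is a working accuracy, $\ell=\ln(1/\delta)$ satisfies $1\le\ell=O(L)$, and the constant in every error term $O(\delta)$ below is absolute. Put $x_j=n_j$ if $P_j\le1/2$ and $x_j=1-n_j$ otherwise. Then
\begin{equation}
Y=c+\sum_jw_jx_j,\qquad p_j\equiv\av{x_j}\le\tfrac12,\qquad|w_j|\le W\equiv1+\beta J,
\end{equation}
with known $c$ and $w_j$, and $|Y|\le\beta H$.

Let $\chi(\omega)=\av{e^{\ii\omega Y}}$. For any integer period $q\ge1$, Poisson summation gives
\begin{equation}
A_f(q)\equiv\sum_{\nu\in\mathbb Z}\av{f(Y-\nu q)}=\frac1q\sum_{m\in\mathbb Z}\hat f(\omega_m)\chi(\omega_m),\qquad\omega_m=\frac{2\pi m}q .
\label{eq:poisson}
\end{equation}
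The term $\nu=0$ is the average that we want. We call the other terms its \emph{images}. By Eq.~\eqref{eq:window} and a geometric sum, the weights $|\hat f(\omega_m)|/q$ add up to $O(1)$, and those with $|\omega_m|>\ell$ add up to $O(\delta)$, uniformly in $q$. To obtain $A_f(q)$ within $O(\delta)$ we therefore need $\chi$ within $O(\delta)$ at the $O(q\ell)$ frequencies $\omega_m\in[-\ell,\ell]$.

\subsection{The characteristic function at many frequencies}
\label{sec:char}

Write $\chi(\omega)=e^{\ii\omega c}\prod_j(1+u_j)$, and define
\begin{equation}
u_j=p_j(e^{\ii\omega w_j}-1),\qquad U_a=\sum_ju_j^a,\qquad D(\omega)=-\mathrm{Re}\,U_1=\sum_jp_j(1-\cos\omega w_j).
\end{equation}
We have $|1+u_j|^2=1-2p_j(1-p_j)(1-\cos\omega w_j)$ and $|u_j|^2=2p_j^2(1-\cos\omega w_j)$. Since $p_j\le1/2$, it follows that
\begin{equation}
|\chi(\omega)|\le e^{-D/2},\qquad\sum_j|u_j|^2\le D,\qquad|u_j|\le1 .
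\label{eq:damp}
\end{equation}
Thus $|\chi|\le\delta$ wherever $D\ge2\ell$.

At the other frequencies we use the classical expansion around the Poisson approximation \cite{Shorgin,ZH}. The entire function
\begin{equation}
F(z)=\prod_j(1+zu_j)e^{-zu_j}=\sum_{d\ge0}F_dz^d
\end{equation}
satisfies $\chi=e^{\ii\omega c+U_1}F(1)$. For complex $v$ one has $|(1+v)e^{-v}|^2=(1+2\,\mathrm{Re}\,v+|v|^2)e^{-2\,\mathrm{Re}\,v}\le e^{|v|^2}$. Hence $|F|\le e^{2D}$ on the circle $|z|=2$, and Cauchy's estimate gives $|F_d|\le e^{2D}2^{-d}$. If $D\le2\ell+2$ and $d_0=\lceil5\ell+3\rceil$, then
\begin{equation}
\Big|\chi-e^{\ii\omega c+U_1}\sum_{d=0}^{d_0}F_d\Big|\le e^{D}2^{-d_0}\le\delta .
\label{eq:trunc}
\end{equation}
Differentiating $\ln F$ at the origin shows that the coefficients obey
\begin{equation}
F_0=1,\qquad F_1=0,\qquad dF_d=\sum_{a=2}^d(-1)^{a-1}U_aF_{d-a}.
\label{eq:newton}
\end{equation}

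Only the power sums $U_1,\dots,U_{d_0}$ are needed. By the binomial theorem,
\begin{equation}
U_a(\omega)=\sum_j\sum_{\nu=0}^a(-1)^{a-\nu}\binom a\nu p_j^a\,e^{\ii\omega\nu w_j}.
\label{eq:binom}
\end{equation}
This is a sum of $k(a+1)$ exponentials, with $|\nu w_j|\le d_0W$ and with coefficients of total modulus at most $k$. The nonuniform fast Fourier transform \cite{DR,AD}, derived in Appendix~\ref{app:nufft}, evaluates it at any $M$ points of $[-\ell,\ell]$ in
\begin{equation}
\tO(k+M+W)
\label{eq:batch}
\end{equation}
operations. In particular we obtain $D$ within $1/2$. If the computed value exceeds $2\ell+1$ we replace $\chi$ by zero, and otherwise we use Eqs.~\eqref{eq:trunc} and \eqref{eq:newton}. Equation~\eqref{eq:batch} is therefore also the cost of finding $\chi$ within $O(\delta)$ at all $M$ points. In this bound $W$ can be any upper bound on the $|w_j|$.

\subsection{Finding the relevant frequencies}
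\label{sec:sparse}

We first choose a period so long that the images are negligible. Let $\sigma^2=\sum_jp_jw_j^2$, which bounds the variance of $Y$, and let $\rho=2\ell(\sigma+W)$. Bernstein's inequality gives
\begin{equation}
\Prob\big[|Y-\av Y|>\rho\big]\le2\exp\Big(-\frac{\rho^2}{2\sigma^2+2W\rho/3}\Big)\le2\delta^2 .
\label{eq:bern}
\end{equation}
By Eq.~\eqref{eq:eight}, this exceptional event contributes $O(\delta)$ to the average and to the sum of its images. If $|\av Y|>2\rho$, then outside it $|Y|\ge\rho\ge2\ell$, so $\av{f(Y)}=O(\delta)$ and we return zero. Otherwise we take $q=\lceil4\rho\rceil$. Outside the exceptional event $|Y|\le3\rho$, so every point $Y-\nu q$ with $\nu\ne0$ is at least $\rho$ away from the origin. As $\kappa(y)\le2e^{-|y|/2}$, we obtain $A_f(q)=\av{f(Y)}+O(\delta)$.

If $\sigma\le W$, there are $O(\ell^2W)$ frequencies $\omega_m$ in $[-\ell,\ell]$ and we evaluate $\chi$ at all of them. Suppose then that $\sigma>W$. The number of frequencies can now be as large as $W\sqrt k$, but by Eq.~\eqref{eq:damp} we need only those at which
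\begin{equation}
\Delta(\omega)\equiv\sqrt{2D(\omega)}=\Big(\sum_jp_j|e^{\ii\omega w_j}-1|^2\Big)^{1/2}\le2\sqrt\ell .
\label{eq:relevant}
\end{equation}
In the Euclidean norm with weights $p_j$, the distance between the vectors $(e^{\ii\omega w_j})_j$ and $(e^{\ii\omega'w_j})_j$ is $\Delta(\omega-\omega')$. We combine the triangle inequality with the bounds $|e^{\ii\theta}-1|\le|\theta|$ and, for $|\theta|\le\pi$, $|e^{\ii\theta}-1|\ge2|\theta|/\pi$. This gives
\begin{align}
|\Delta(\omega)-\Delta(\omega')|&\le\Delta(\omega-\omega')\le\sigma|\omega-\omega'|,\label{eq:lip}\\
\Delta(\omega)+\Delta(\omega')&\ge\Delta(\omega-\omega')\ge\frac2\pi\,\sigma|\omega-\omega'|\qquad\text{if }|\omega-\omega'|\le\frac\pi W .\label{eq:sep}
\end{align}
The first inequality allows one evaluation of $\Delta$ to exclude a whole interval. The second shows that nearby relevant frequencies form a single narrow cluster.

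Divide $[-\ell,\ell]$ into $\lceil2\ell W\rceil$ equal \emph{blocks}. Their length lies in $(1/(2W),1/W]$, and they are the initial intervals of the search. In a round in which the intervals have length $\zeta$, we compute $\Delta$ within $1$ at all their midpoints. We discard an interval if the computed value exceeds $2\sqrt\ell+\sigma\zeta/2+1$. By Eq.~\eqref{eq:lip}, no point of a discarded interval satisfies Eq.~\eqref{eq:relevant}. If $\sigma\zeta>1$ we halve the surviving intervals and repeat, and otherwise we stop. Thus $\sigma\zeta>1/2$ in every round, and there are $O(1+\ln k)$ rounds because $\sigma\le W\sqrt k$.

At a surviving midpoint, $\Delta\le2\sqrt\ell+\sigma\zeta/2+2$. By Eq.~\eqref{eq:sep}, two surviving midpoints $\omega,\omega'$ in the same block satisfy
\begin{equation}
\frac{|\omega-\omega'|}{\zeta}\le\frac\pi2\Big(1+\frac{4\sqrt\ell+4}{\sigma\zeta}\Big)=O(\sqrt\ell).
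\end{equation}
So only $O(\sqrt\ell)$ intervals survive in each block, and by Eq.~\eqref{eq:batch} each round costs $\tO(k+W)$. A final interval has length at most $1/\sigma$. Since $q=O(\ell\sigma)$, it contains $O(\ell)$ of the $\omega_m$.

We are left with $O(\ell^{5/2}W)$ frequencies, however large $k$ is. One more use of Eq.~\eqref{eq:batch} evaluates $\chi$ at all of them. Hence $\av{f(Y)}$ is obtained within $O(\delta)$ in $\tO(k+\beta J)$ operations.

\subsection{Constructing a short period}
\label{sec:hash}

When $\beta J$ is very large we use a period much shorter than the range of $Y$. The values $\chi(\omega_m)$ do not change if each $w_j$ is reduced modulo $q$. We may then replace $W$ by $q$ in Eq.~\eqref{eq:batch}, so that
\begin{equation}
A_f(q)\text{ can be computed within }O(\delta)\text{ in }\tO(k+q)\text{ operations},
\label{eq:costq}
\end{equation}
for every window and however strong the couplings are. The difficulty is to find a small $q$ whose images carry little weight.

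Define $\mu_\nu=\av{\kappa(Y-\nu)}\ge0$ for integer $\nu$. By Eq.~\eqref{eq:eight}, these numbers add up to less than $8$. Those with $|\nu|>\nu_0\equiv\beta H+2\ell$ add up to $O(\delta)$, because $|Y|\le\beta H$. Let
\begin{equation}
E(q)=\sum_{0<|\nu|\le\nu_0,\ q\mid\nu}\mu_\nu ,
\end{equation}
where $q\mid\nu$ means that $q$ divides $\nu$. Since $|f|\le\kappa$, we have
\begin{equation}
|A_f(q)-\av{f(Y)}|\le E(q)+O(\delta),\qquad A_\kappa(q)=\mu_0+E(q)+O(\delta).
\label{eq:compare}
\end{equation}
We do not know $\mu_0$, so the second relation does not determine the error $E(q)$. However, $\mu_0$ is the same for every period. We can therefore \emph{compare} the errors of different periods, within $O(\delta)$, by computing $A_\kappa$ with Eq.~\eqref{eq:costq}.

This permits a greedy construction of the kind used in Refs.~\cite{ChanLew,FKP}. Let $B=\lceil\log_2\nu_0\rceil=O(L)$, and let $\mathcal R$ be the set of the first $R$ primes, with $R\ge2B$. If $\nu$ occurs in $E(q)$, then $\nu/q$ is a nonzero integer of modulus at most $\nu_0$, and so has at most $B$ distinct prime factors. It follows that $\nu$ occurs in $E(qr)$ for at most $B$ primes $r$, and hence
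\begin{equation}
\frac1R\sum_{r\in\mathcal R}E(qr)\le\frac BR\,E(q).
\label{eq:average}
\end{equation}
Start from $q_0=1$. Given $q_\tau$, compute $A_\kappa(q_\tau r)$ for every $r\in\mathcal R$, and let $q_{\tau+1}$ be the candidate with the smallest computed value. Equations~\eqref{eq:compare} and \eqref{eq:average} give $E(q_{\tau+1})\le(B/R)E(q_\tau)+O(\delta)$. Because $B/R\le1/2$, the error terms form a convergent geometric series, and
\begin{equation}
E(q_\tau)\le8(B/R)^\tau+O(\delta).
\end{equation}
After $\tau_*=\lceil\ell/\ln(R/B)\rceil=O(\ell)$ steps the right-hand side is $O(\delta)$. We return $A_f(q_{\tau_*})$, which is within $O(\delta)$ of $\av{f(Y)}$.

It remains to bound the periods. Take $R=\lceil C_\alpha B^{4/\alpha}\rceil$ with a constant $C_\alpha\ge2$, so that $B^{1+\alpha}\le B^2\le R^{\alpha/2}$. By Chebyshev's estimate the largest prime in $\mathcal R$ is $O(R\ln R)$. For large enough $C_\alpha$ it is therefore at most $R^{1+\alpha/2}\le(R/B)^{1+\alpha}$. Every period that is tried then satisfies
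\begin{equation}
q\le(R/B)^{(1+\alpha)\tau_*}\le(R/\delta)^{1+\alpha}.
\end{equation}
Both $R$ and the number $R\tau_*$ of trials are $L^{O(1/\alpha)}$. By Eq.~\eqref{eq:costq}, the total cost is $\tO(k+\delta^{-1-\alpha})$.

To finish, take $\delta$ to be a sufficiently small constant times $\eps/S$. Evaluate the $S$ window averages in Eq.~\eqref{eq:ladder} by whichever of the two procedures has the smaller cost bound, and add $1/2$. The total error is at most $\eps/4+O(S\delta)\le\eps$, and the cost is that of Eq.~\eqref{eq:main}. This proves the main result.

\section{Applications}
\label{sec:app}

\subsection{Trajectories on networks with fat-tailed degree distributions}

Up to logarithmic factors, one update of the whole network costs
\begin{equation}
\sum_i\big(1+k_i+\beta\max_j|J_{ij}|\big),
\label{eq:network}
\end{equation}
where $k_i$ is the in-degree of node $i$. Suppose the in-degrees are drawn from a distribution $p(k)\sim k^{-\gamma}$ with $2<\gamma<3$, and the couplings are drawn independently from any distribution with a finite mean modulus. At fixed $\beta$, the expectation of Eq.~\eqref{eq:network} is $O(N)$. By comparison, the cost $\sum_ik_i^2$ of Ref.~\cite{TAK} is typically of order $N^{2/(\gamma-1)}$, and it requires equidistant couplings.

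The logarithmic dependence on $\eps$ matters when the equations are iterated. The right-hand side of Eq.~\eqref{eq:cavity} is affine in each $P_j$ and lies in $[0,1]$, so $|\partial P/\partial P_j|\le1$. Let each update have an error of at most $\eps'$, and clip the results to $[0,1]$. The largest error $e_t$ at time $t$ then obeys $e_{t+1}\le k_{\max}e_t+\eps'$. The choice $\eps'=\eps/(tk_{\max}^t)$ guarantees accuracy $\eps$ at every node during the first $t$ steps, and it increases $L$ by only $t\ln k_{\max}+\ln t$. The whole cavity trajectory thus costs Eq.~\eqref{eq:network} times a polynomial in $t$ and in the largest $L$, with no assumption on the stability of the dynamics. With the same error estimate, a method whose cost is a power of $1/\eps'$ would take a time exponential in $t$.

\subsection{All cavity messages of a node}

Sum-product algorithms, and approximate schemes for bidirectional links \cite{TKA}, require averages in which one neighbour is held in a given state. We show that all $2k$ averages obtained from Eq.~\eqref{eq:cavity} by fixing one $n_j$ can be computed, each within $\eps$, in a \emph{total} of $\tO(k+\beta J)$ operations.

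Consider one window and fix $x_j=x$. This shifts $\av Y$ by at most $W$, does not increase $\sigma$, and lowers $D$ by at most $1$. In the argument after Eq.~\eqref{eq:bern}, the distance $\rho$ from the origin becomes $\rho-W\ge2\ell-1$. At a discarded frequency the characteristic function is still $O(\delta)$. The test on $\av Y$, the period and the list of $\tO(W)$ frequencies found in Sec.~\ref{sec:sparse} therefore serve for every pair $(j,x)$.

At a retained frequency, $D\le2\ell+2$. The function $F(z)/(1+zu_j)$ is entire and is bounded by $e^{2D+2}$ on $|z|=2$. The argument that gave Eq.~\eqref{eq:trunc} shows that the characteristic function with $x_j$ fixed is
\begin{equation}
e^{\ii\omega(c+w_jx)+U_1}\sum_{a=0}^{d_0}(-u_j)^a\sum_{d=0}^{d_0-a}F_d+O(\delta).
\end{equation}
Insert this into Eq.~\eqref{eq:poisson} and expand $(-u_j)^a$. Up to $O(\delta)$, the window average becomes
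\begin{equation}
\sum_{a=0}^{d_0}p_j^a\sum_{\nu=0}^a(-1)^\nu\binom a\nu V_a\big((\nu+x)w_j\big),\qquad
V_a(y)=\frac1q{\sum_m}'\hat f(\omega_m)\,e^{\ii\omega_m(c+y)+U_1(\omega_m)}\sum_{d=0}^{d_0-a}F_d(\omega_m),
\end{equation}
where the primed sum runs over the retained frequencies. The $O(\ell)$ functions $V_a$ do not depend on $j$ or $x$. Each is a sum of $\tO(W)$ exponentials with $|\omega_m|\le\ell$, and is needed at $O(k\ell)$ points with $|y|\le(d_0+1)W$. Appendix~\ref{app:nufft} gives all these values in $\tO(k+W)$ operations, as claimed.

\subsection{Rare activation}
\label{sec:rare}

An absolute error is uninformative when $P$ is exponentially small. Absorb any input with $P_j\in\{0,1\}$ into the threshold, and write
\begin{equation}
X=X_{\max}-\sum_jv_jy_j,\qquad v_j=|J_j|,\qquad o_j=\frac{\Prob[y_j=1]}{\Prob[y_j=0]},\qquad K=2+\sum_jo_j ,
\end{equation}
where $y_j\in\{0,1\}$ equals $1$ when input $j$ is in the state that lowers the field. We show that $P$ can be computed deterministically to \emph{relative} error $\eps$ in
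\begin{equation}
\tO\big(k+\min\{\beta J,\ (K/\eps)^{1+\alpha}\}\big)
\label{eq:relative}
\end{equation}
operations, where $\ln K$ is now added to $L$.

We use exponential tilting. For unbiased inputs without noise, Refs.~\cite{JPSrand,CMMZ} show that a suitable tilt leaves an average of order at least $1/k$. We need a version for arbitrary biases and thermal noise. Let $\psi(\lambda)=\ln\av{e^{\lambda X}}$, and let $\av{\cdot}_\lambda$ denote the average reweighted by $e^{\lambda X-\psi(\lambda)}$. Under it the $y_j$ remain independent, with odds $o_je^{-\lambda v_j}$, and
\begin{equation}
P=e^{\psi(\lambda)}Q(\lambda),\qquad Q(\lambda)=\av{e^{-\lambda X}\phi(\beta X)}_\lambda .
\label{eq:tilt}
\end{equation}

Put $\xi=2\max_{0\le\lambda\le\beta}Q(\lambda)$ and $G(\lambda)=\Prob_\lambda[X\ge0]$. Since $\phi(y)\ge1/2$ for $y\ge0$, and $e^{-y}\phi(y)=\phi(-y)$, we have $G(0)\le\xi$ and $1-G(\beta)\le\xi$. The tilted probabilities $\tilde p_j=\av{y_j}_\lambda$ satisfy $\tilde p_j\le o_je^{-\lambda v_j}$ and $d\tilde p_j/d\lambda=-v_j\tilde p_j(1-\tilde p_j)$. Differentiating $G$ one input at a time, as in the Margulis--Russo formula, gives
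\begin{equation}
G'(\lambda)=\sum_jv_j\tilde p_j\,\Prob_\lambda[y_j=0,\ 0\le X<v_j]\le\sum_jo_jv_j\min\{\xi,e^{-\lambda v_j}\}.
\label{eq:russo}
\end{equation}
For the inequality, note that $e^{-\lambda X}\phi(\beta X)\ge e^{-\lambda v_j}/2$ on the event shown, so its probability is at most $\min\{\xi e^{\lambda v_j},1\}$. Suppose that $\xi\le1$. Then $\int_0^\infty v\min\{\xi,e^{-\lambda v}\}\,d\lambda=\xi\ln(e/\xi)$ for every $v>0$, and integration of Eq.~\eqref{eq:russo} yields
\begin{equation}
1=G(0)+\int_0^\beta G'\,d\lambda+1-G(\beta)\le K\xi\ln\frac e\xi\le K\xi\ln(2K)+\frac12 .
\end{equation}
The last step uses $\ln(ex)\le x$ with $x=1/(2K\xi)$. Hence $\xi\ge1/[2K\ln(2K)]$, and this also holds if $\xi>1$.

By Eq.~\eqref{eq:tilt}, maximising $Q$ is the same as minimising $\psi$. This function is convex, $|\psi'|\le H$, and both $\psi$ and $\psi'$ take $O(k)$ operations to evaluate. Let $\lambda_0=\beta/(2+\beta H)$, so that $\lambda_0H\le1$. In $O(L)$ bisection steps we find a $\lambda\in[\lambda_0,\beta-\lambda_0]$ at which $\psi$ is within $2$ of its minimum on $[0,\beta]$. At this point
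\begin{equation}
Q(\lambda)\ge\frac1{4e^2K\ln(2K)}.
\label{eq:Qlow}
\end{equation}

We now fix the tilted distribution and split the function $e^{-\lambda X}\phi(\beta X)$ into windows. The function is unchanged by $(\lambda,X)\to(\beta-\lambda,-X)$, so we may assume $\lambda_0\le\lambda\le\beta/2$. Put $a_s=\lambda/\beta_s$, and choose $S\ge0$ such that $1/4<a_S\le1/2$; then $S=O(L)$. After multiplication by $e^{-\lambda X}$, the terms of Eq.~\eqref{eq:ladder} are
\begin{equation}
e^{-2a_Sy}\phi(2y)\ \text{ at }y=\beta_SX/2,\qquad e^{-a_sy}g(y)\ \text{ at }y=\beta_sX\quad(1\le s\le S).
\label{eq:tiltwin}
\end{equation}
Appendix~\ref{app:win} verifies that these are windows. We apply Sec.~\ref{sec:method} to them, with the tilted probabilities and with $\delta$ a small constant times $\eps/[(S+1)K\ln(2K)]$. By Eq.~\eqref{eq:Qlow}, this determines $Q(\lambda)$, and hence $P$, to relative error $\eps$. The cost is that of Eq.~\eqref{eq:relative}.

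\subsection{Zero temperature, counting and other noise}
\label{sec:zero}

Let the $v_j$ be positive integers, let $V=\sum_jv_jy_j$, and let $C$ be an integer with $0\le C<\sum_jv_j$. The noiseless activation probability $P_0=\Prob[V\le C]$ can be obtained from Eq.~\eqref{eq:cavity} with $X=C+\frac12-V$. To see this we use a deletion argument of the kind introduced by Dyer \cite{Dyer}. In a configuration with $V=m+1\ge1$, some $y_j$ equals $1$. Resetting it gives $V\le m$ and divides the probability of the configuration by $o_j$. Hence $\Prob[V=m+1]\le\sum_jo_j\Prob[V\le m]$, and by induction $\Prob[V\le C+m]\le K^mP_0$. For $\beta=2\ln(4K/\eps)$ it follows that
\begin{equation}
|P-P_0|\le P_0\Big(e^{-\beta/2}+\sum_{m\ge1}K^me^{-\beta(m-1/2)}\Big)\le\eps P_0 .
\label{eq:zero}
\end{equation}

For unbiased inputs $K=k+2$, and $2^kP_0$ is the number of solutions of the knapsack problem with weights $v_j$ and capacity $C$. If the weights have at most $b$ bits, then $L=O(b+\ln(k/\eps))$. We apply Eqs.~\eqref{eq:relative} and \eqref{eq:zero} with $\eps/3$ in place of $\eps$, and with $\alpha/2$ in place of $\alpha$ to absorb the powers of $\ln(k/\eps)$. \emph{The number of knapsack solutions can therefore be computed deterministically, to relative error $\eps$, in time}
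\begin{equation}
O\big((k/\eps)^{1+\alpha}\,b^{O(1/\alpha)}\big).
\label{eq:knapsack}
\end{equation}
This improves the deterministic bound $k^{2.4}/\eps^{1.4}$ of Ref.~\cite{JPSdet} in both parameters whenever $b=(k/\eps)^{o(1)}$. That range includes all weights of polynomial or quasipolynomial size. The bound of Ref.~\cite{JPSdet} counts arithmetic operations on integers of any length, and we do not improve it for arbitrarily long weights.

For integer couplings, Sec.~\ref{sec:hash} also covers any noise distribution whose quantiles are available. With $h=\sum_jJ_jn_j$, the activation probability is $\Prob[Z\le h]$, where $Z=\lceil z+\vartheta\rceil$ may be clipped to $|Z|\le1+\sum_j|J_j|$. Replace the law of $Z$ by the uniform law on $\lceil1/\eps\rceil$ equally spaced quantiles. Then replace the step function by $\phi(\beta X)$, with $X=h-Z+\frac12$ and $\beta=2\ln(1/\eps)$. Each replacement changes the probability by at most $\eps$. The variable $Z$ multiplies $\chi$ by a sum of $\lceil1/\eps\rceil$ exponentials, which Appendix~\ref{app:nufft} evaluates after reduction modulo $q$. Apart from this evaluation, Sec.~\ref{sec:hash} used only a bound on $|Y|$. The cost of an absolute error $O(\eps)$ is thus again $\tO(k+\eps^{-1-\alpha})$.

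\section{Conclusions}
\label{sec:concl}

We have shown that the dynamic cavity equations of a linear threshold network can be evaluated deterministically, for arbitrary real couplings, in a time nearly linear in the in-degree. Thermal noise limits the range of frequencies that matter, and independence of the inputs confines them to narrow clusters. At fixed temperature this makes the cost polynomial in the number of correct digits. At very low temperature a short period can be constructed without random choices, because the errors of two periods can be compared even though neither is known. This also gives an almost linear deterministic algorithm for approximately counting knapsack solutions with weights of subpolynomial bit length.

These results are consistent with the hardness of exact evaluation noted in Ref.~\cite{TAK}. Suppose that Eq.~\eqref{eq:cavity} could always be evaluated in a time polynomial in $k$ and $L$. Equation~\eqref{eq:zero} with $\eps=2^{-k-3}$ would then give the exact number of knapsack solutions in polynomial time, and this problem is \#P-hard. One should therefore not expect to replace the minimum in Eq.~\eqref{eq:main} by a power of $L$. Our bound shows that the problem can be hard only when the temperature and the error tolerance are \emph{both} very small. We do not know whether the exponents of $\beta J$ and $1/\eps$ are optimal, or whether Eq.~\eqref{eq:knapsack} can be lowered to the randomised cost $k+\eps^{-1-\alpha}$ of Ref.~\cite{CMMZ}.

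Our bounds are asymptotic. We have not implemented the algorithm or optimised its logarithmic factors, and for binary couplings and moderate degrees the exact recursion of Ref.~\cite{TAK} may well remain faster. The exponential growth with the time horizon that arises in the exact equations for reciprocated links is not affected by our results.

\appendix
\section{Numerical analysis}

\subsection{Sums of exponentials}
\label{app:nufft}

We recall the nonuniform fast Fourier transform in the form that we use \cite{DR,AD}. Consider $\sum_{j=1}^nc_je^{\ii\omega\theta_j}$ with $|\theta_j|\le A$, to be evaluated at $M$ points with $|\omega|\le\Omega$. For $0<\eta\le1/2$, an error of at most $\eta\sum_j|c_j|$ can be reached in
\begin{equation}
O\big((n+M+\Lambda\ln\Lambda)\ln^2(1/\eta)\big)\text{ operations},\qquad\Lambda=O(1+A\Omega).
\end{equation}

To prove this, rescale so that $\Omega=1$, and let $\Lambda$ be the smallest power of two that is at least $2+\pi A$. Write $\theta_j=m_j+\theta_j'$ with an integer $|m_j|\le A$ and $|\theta_j'|\le1$. Write $\omega=2\pi l/\Lambda+\omega'$ with an integer $l$ and $|\omega'|\le\pi/\Lambda$. Then
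\begin{equation}
e^{\ii\omega\theta_j}=e^{2\pi\ii lm_j/\Lambda}\,e^{\ii\omega'm_j}\,e^{\ii\omega\theta_j'} .
\end{equation}
The last two exponents have modulus at most $1$. Truncating their Taylor series at order $O(\ln(1/\eta))$ gives, within the required error,
\begin{equation}
\sum_{a,a'}\frac{(\ii\omega'\Lambda/\pi)^a(\ii\omega)^{a'}}{a!\,a'!}\sum_jc_j\Big(\frac{\pi m_j}\Lambda\Big)^a(\theta_j')^{a'}e^{2\pi\ii lm_j/\Lambda}.
\end{equation}
For each pair $(a,a')$ we collect the terms with equal $m_j$ modulo $\Lambda$. One fast Fourier transform of length $\Lambda$ then gives the inner sum for all $l$, which proves the bound.

\subsection{Tilted windows}
\label{app:win}

For $0\le a\le1/2$ we have $|e^{-ay}g(y)|\le e^{-|y|/2}\le\kappa(y)$. The transform of this function is $\hat g(\omega-\ii a)$, by analytic continuation of Eq.~\eqref{eq:ghat}. For $1/4<a\le1/2$, the inequality $\phi(2y)\le\min\{1,e^{2y}\}$ gives $e^{-2ay}\phi(2y)\le e^{-|y|/2}$. The transform of this function is $\pi/[2\sin\pi(a+\ii\omega/2)]$, by Euler's integral $\int_0^\infty x^{s-1}(1+x)^{-1}dx=\pi/\sin\pi s$.

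For real $x$ and $y$ one has $|\cosh(x+\ii y)|\ge|\cos y|\cosh x$ and $|\sin(x+\ii y)|\ge|\sin x|\cosh y$. If $|y|\le\pi/4$, one also has $|\tanh(x+\ii y)|\le1$. Both transforms are therefore bounded by $\pi/[\sqrt2\cosh(\pi\omega/2)]\le4\pi e^{-|\omega|}$, so the functions in Eq.~\eqref{eq:tiltwin} are windows.

\subsection{Working precision}
\label{app:prec}

Suppose that the power sums are known within $\delta'\le1$. By Eq.~\eqref{eq:damp}, $|U_a|\le D$ for $a\ge2$. Induction in Eq.~\eqref{eq:newton} then shows that $|F_d|\le(D+1)^d$, and that the error in $F_d$ is at most $d(D+1)^d\delta'$. The recursion is used only when $D$ and $d$ are $O(\ell)$, and $|e^{U_1}|\le1$. It therefore suffices to take $\ln(1/\delta')=O(\ell^2)$, with $\eta=\delta'/k$ in Appendix~\ref{app:nufft}.

For rounding errors, measure all fields in units of the temperature. Every intermediate number then has modulus at most $\exp(L^{O(1)})$, provided that tilted probabilities and $\psi$ are computed from log-odds and the result of Eq.~\eqref{eq:tilt} is returned as a mantissa and an exponent. Divisors and arguments of logarithms have modulus at least $\exp(-L^{O(1)})$. If long sums are added along balanced trees, each value of $D$, $\chi$, $A_f$ or $V_a$ comes from a computation of depth $L^{O(1)}$. Rounding errors are thus amplified by at most $\exp(L^{O(1)})$, and $L^{O(1)}$ bits make them negligible.

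No comparison has to be decided exactly. The tests on $D$ and $\Delta$ have explicit margins, and the choice of period already allows an error $O(\delta)$. In the tests on $\av Y$, $\sigma$ and $\sigma\zeta$, either outcome is valid near equality, with only the constants affected. In the bisection for $\lambda$, the sign of $\psi'$ can be misjudged only where $\beta|\psi'|\ll1$. By convexity such a point is already nearly minimal, and the search can stop there.

\end{document}
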